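\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\catO}{\mathbb{O}}
\newcommand{\Fin}{\mathbb{F}}
\newcommand{\Dt}{\Delta^{\mathsf t}}
\newcommand{\Cat}{\mathtt{Cat}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\rrr}{\mathsf{r}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\GG}{\mathsf{G}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\pr}{pr}
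\DeclareMathOperator*{\hocolim}{hocolim}

\title{Stable pita factorisations and the pita nerve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M60 (Primary), 18N50 (Secondary)}

\begin{document}

\begin{abstract}
Batanin, Kock, and Weber showed that the pita nerve of a strictly factorisable operadic category is a toplax simplicial category. We prove that it is a normal oplax functor on the simplex category, and we replace strict factorisability by a weaker lifting property, called stability. Under a mild regularity condition, stability is also necessary. It holds for vines, and every operadic category is equivalent to one in which it holds. A general toplax simplicial object is an oplax functor precisely when it satisfies one further unit equation, which is not automatic. Finally we correct the statement that the pita nerve is a decomposition space when quasibijections are invertible: this happens only if all morphisms are order-preserving. The universal decomposition space under it is the fat nerve.
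\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A map between finite ordinals can be made order-preserving by sorting its domain according to the values taken. If ties are left in their original order, the sorting permutation is unique. This gives the \emph{pita factorisation} $f=\eta(f)\pi(f)$ of $f$ into a fibrewise order-preserving bijection and an order-preserving map. Lavers~\cite{Lavers} found a braided analogue for vines. Batanin and Markl~\cite{BM2} introduced such factorisations in operadic categories~\cite{BM1}, with quasibijections in the role of permutations.

Batanin, Kock, and Weber~\cite{BKW1} organised the factorisations into the \emph{pita nerve} $P$. Its $n$-simplices are the chains $T_0\to\cdots\to T_n$ in which all maps to $T_n$ are order-preserving. The top face operator deletes $T_n$ and sorts what remains. Two consecutive top face operators satisfy the simplicial identity only up to a $2$-cell $\beta$. The main theorem of \cite{BKW1} says that for a \emph{strictly factorisable} operadic category these cells satisfy four families of equations, making $P$ a \emph{toplax simplicial category}. The case of finite sets underlies the simplicial description of operadic categories in \cite{BKW2}.

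This leaves two questions. The first, raised in \cite[\S8]{BKW1}, is whether these equations give an oplax functor on $\Delta\op$. Jardine's supercoherence theorem~\cite{Jardine} answers it only for invertible $\beta$. The second is how far the hypothesis can be weakened. Strict factorisability forces every order-preserving quasibijection to be an identity, so it excludes vines, where the pure braids are such morphisms.

We answer both. A choice of pita factorisations is \emph{stable} if, roughly, each $\pi(f)$ is universal among maps to order-preserving morphisms, and remains so after composing $f$ with a quasibijection. The word \emph{regular} below refers to two cancellation conditions. They are automatic in strongly factorisable categories, and whenever the $\pi(f)$ are invertible.

\smallskip
\noindent{\bf Theorem A.} (Theorem~\ref{thm:main}.) {\em For a regular choice of pita factorisations in an operadic category, the following are equivalent: the choice is stable; it extends to a toplax structure on $P$; it extends to a normal oplax functor $P:\Delta\op\to\Cat$ whose constraints are trivial on top-preserving maps. The extension is unique.}
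\smallskip

Strictly factorisable categories are stable, so this contains the main theorem of \cite{BKW1}, with a stronger conclusion. Vines are stable too. Moreover \emph{every} operadic category admits a strict operadic functor, which is an equivalence of categories, to a stable one (Proposition~\ref{prop:hat}). On the other hand, neither of the two weaker hypotheses considered in \cite{BKW1}, strong and functorial factorisability, suffices for the pita nerve to exist (Corollary~\ref{cor:sharp}). We do not classify the extensions of non-regular choices.

The stronger conclusion does not follow formally from the weaker one.

\smallskip
\noindent{\bf Theorem B.} (Theorem~\ref{thm:coh} and Example~\ref{ex:idem}.) {\em In any $2$-category, a toplax simplicial object comes from a normal oplax functor on $\Delta\op$ if and only if $\beta_ns_n=\id$ for all $n$. This equation is automatic when $\beta$ is invertible, but not in general.}
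\smallskip

Theorem~B of \cite{BKW1} states that the pita nerve of a strictly factorisable operadic category with invertible quasibijections is a decomposition space~\cite{GKT}, or $2$-Segal space~\cite{DK}. This turns out to fail as soon as there is a non-identity quasibijection. (Compare \cite{BKW2}, where the operadic nerve is described as only upper $2$-Segal.) We give the exact criterion and a replacement.

\smallskip
\noindent{\bf Theorem C.} (Corollary~\ref{cor:decomp}.) {\em Suppose that pita factorisations exist and that quasibijections are invertible. The pita nerve is a decomposition space if and only if every morphism is order-preserving. In all cases, the universal decomposition space under it is the fat nerve formed with the quasibijections.}
\smallskip

We deduce this from two statements valid for every operadic category, Theorems~\ref{thm:obstruction} and~\ref{thm:envelope}.

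Several ideas are borrowed. Constructing $P$ by reflection from a strict simplicial category $W$ is due to \cite{BKW1}, and the decalage viewpoint to Garner, Kock, and Weber~\cite{GKW}. That a lax algebra structure can force a universal property is the theme of Markl and Trnka's characterisation of kernels~\cite{MT}, which builds on Korostenski and Tholen~\cite{KT}. The equation in Theorem~B is the second unit axiom for lax algebras, which is included in \cite{MT}. Street~\cite[Prop.~17]{Street} has a correspondence of the same shape as Theorem~B for twisted coactions. The last part of Theorem~C is a $2$-Segal relative of Mazel-Gee's universal property of the Rezk nerve~\cite{MG}.

\section{Chains in operadic categories}

Let $\Fin$ be the category of the sets $\{1,\dots,n\}$, $n\geq0$, and all maps. An operadic category~\cite{BM1} is a category $\catO$ with a chosen terminal object in each component, a cardinality functor $|-|:\catO\to\Fin$, and a fibre functor $\catO/R\to\catO$ for each object $R$ and each $i\in|R|$. The chosen terminals are called \emph{trivial}, and the map to one is written $!$. For $T\xto{f}S\xto{g}R$, the value of the fibre functor is written $f_i:(gf)^{-1}(i)\to g^{-1}(i)$. The axioms are:
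\begin{enumerate}[(A1)]
\item local terminal objects have cardinality $1$;
\item the fibres of identities are trivial;
\item cardinality preserves fibres and fibre maps;
\item the fibre functor over a trivial object is the domain functor;
\item if $j\in|S|$ lies over $i\in|R|$, then $f^{-1}(j)=(f_i)^{-1}(j)$, and $h_j=(h_i)_j$ for every $h:V\to T$.
\end{enumerate}
In (A5) we identify $|g^{-1}(i)|$ with a subset of $|S|$.

A \emph{quasibijection} is a morphism with trivial fibres. Its cardinality is a bijection. The next lemma is immediate from (A4) and (A5); see \cite[\S2]{BM2}.

\begin{lemma}\label{lem:qb}
Consider $V\xto{h}T\xto{f}S\xto{g}R$.
\begin{enumerate}
\item $f$ is a quasibijection if and only if $f_i$ is one for every $i\in|R|$.
\item If $g$ is a quasibijection and $|g|(j)=i$, then $(gf)^{-1}(i)=f^{-1}(j)$ and $h_i=h_j$.
\item Composites of quasibijections, and inverses of invertible quasibijections, are quasibijections.
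\end{enumerate}
\end{lemma}

A morphism $f$ is \emph{order-preserving} if $|f|$ is. We say that $h:T\to V$ is \emph{fibrewise order-preserving over} $v:V\to R$ if $|h|$ is order-preserving on each fibre of $|vh|$.

We index chains as in the ordinary nerve, which reverses the numbering of objects in \cite{BKW1} but not that of the face operators. Thus an \emph{$n$-chain} is a functor $T:[n]\to\catO$. We also write it as its list of $n$ arrows, in the order in which they are applied.

Let $W_n$ be the category whose objects are the $n$-chains, and whose morphisms $T\to S$ are the natural transformations in which each component $T_a\to S_a$ is a quasibijection, fibrewise order-preserving over $S_a\to S_n$. Such transformations compose, because the last components are bijective on cardinalities. For $a\leq b$ the fibres of $|T_a|\to|S_b|$ are contained in those of $|T_a|\to|S_n|$. Hence precomposition with maps in $\Delta$ makes $W$ a strict simplicial category.

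Let $P_n\subset W_n$ be the full subcategory of chains for which all $T_a\to T_n$ are order-preserving. Let $\Dt\subset\Delta$ consist of the maps preserving the top element. The $P_n$ form a strict $\Dt$-presheaf $P$, for every $\catO$. What is missing is the top face operators.

\section{Stable pita factorisations}

\begin{definition}
A \emph{pita factorisation} of $f:T\to R$ is a factorisation
\[
T\xto{\pi(f)}T_f\xto{\eta(f)}R
\]
where $\eta(f)$ is order-preserving and $\pi(f)$ is a quasibijection, fibrewise order-preserving over $\eta(f)$. A \emph{pita system} is a choice of one for each $f$, with $\pi(f)=\id$ whenever $f$ is order-preserving.
\end{definition}

We recall three notions from \cite{BM2,BKW1}. The category $\catO$ is \emph{strongly factorisable} if every morphism has exactly one pita factorisation. It is \emph{strictly factorisable} if in addition, for each $T\xto{f}S\xto{g}R$, there is a unique $\eta(f/g)$ with
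\[
\eta(f/g)\,\pi(gf)=\pi(g)f,\qquad \eta(g)\,\eta(f/g)=\eta(gf).
\]
It is \emph{functorially factorisable} if the order-preserving morphisms are reflective in each slice $\catO/R$, with units given by pita factorisations.

\begin{definition}\label{def:stable}
Fix a pita system. A \emph{test square} $(f,\sigma,v,h)$ is a commutative square
\[
\begin{tikzcd}[column sep=large]
T \ar[r,"h"] \ar[d,"\pi(f)"'] & V \ar[d,"v"]\\
T_f \ar[r,"\sigma\eta(f)"'] \ar[ru,dashed,"k"] & R'
\end{tikzcd}
\]
with $f:T\to R$ arbitrary, $\sigma:R\to R'$ a quasibijection, and $v$ order-preserving. A \emph{filler} is a map $k$ making both triangles commute. The system is \emph{regular} if
\begin{enumerate}[(R1)]
\item whenever $h$ is a quasibijection, so is every filler;
\item the only idempotent $e:T_f\to T_f$ with $e\pi(f)=\pi(f)$ and $\eta(f)e=\eta(f)$ is the identity.
\end{enumerate}
It is \emph{stable} if it is regular and every test square has exactly one filler.
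\end{definition}

Call a morphism $k:x\to y$ of $\catO/R$ an \emph{$R$-equivalence} if
\[
k^*:\catO/R\,(y,v)\to\catO/R\,(x,v)
\]
is bijective for every order-preserving $v$. These morphisms satisfy two-out-of-three and two-out-of-six, since bijections do. Unique fillers exist precisely when $\pi(f):\sigma f\to\sigma\eta(f)$ is an $R'$-equivalence for all $f$ and $\sigma$.

\begin{proposition}\label{prop:stable}
\begin{enumerate}
\item A pita system in which all $\pi(f)$ are invertible is stable.
\item The pita system of a strongly factorisable category is regular. It is stable if and only if the category is strictly factorisable.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) the unique filler is $h\pi(f)^{-1}$, and (R1) follows from Lemma~\ref{lem:qb}(3). Condition (R2) is clear.

For (2), note that an order-preserving quasibijection $T\to S$ gives a second pita factorisation of the map $!$ out of $T$, so it is an identity. Hence the fibre maps of $\pi(f)$ over $R$ are identities. By Lemma~\ref{lem:qb}(2) so are those over $R'$. A filler therefore has the same fibre maps as $h$, and (R1) follows from Lemma~\ref{lem:qb}(1). An idempotent as in (R2) is a filler of $(f,\id,\eta(f),\pi(f))$. It is thus a quasibijection with $|e|=\id$, and so an identity.

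The map $\eta(f/g)$ is by definition a filler of $(gf,\id,\eta(g),\pi(g)f)$, and all test squares with $\sigma=\id$ are of this form. So strict factorisability says that $\pi(p)$ is an $R$-equivalence for every $p:T\to R$. In particular it follows from stability. Conversely, since $|\sigma|$ is bijective, the maps $\pi(\sigma\eta(f))\pi(f)$ and $\eta(\sigma\eta(f))$ form a pita factorisation of $\sigma f$. Hence $\pi(\sigma f)=\pi(\sigma\eta(f))\pi(f)$, and $\pi(f)$ is an $R'$-equivalence by two-out-of-three.
\end{proof}

\begin{example}
Vines form an operadic category whose fibres are those of the underlying maps of sets \cite[\S1]{BM2}. Its quasibijections are the braids. For $f$ not order-preserving, let $\pi(f)$ be any braid lifting $\pi(|f|)$, and put $\eta(f)=f\pi(f)^{-1}$. This gives a stable system. The category is not strongly factorisable, because there are non-trivial pure braids.
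\end{example}

The following construction is close in spirit to Markl's treatment of unordered cardinalities~\cite{Markl}.

\begin{proposition}\label{prop:hat}
For every operadic category $\catO$ there is an operadic category $\widehat\catO$ with a stable pita system, and a strict operadic functor $\catO\to\widehat\catO$ which is an equivalence of categories.
\end{proposition}

\begin{proof}
The objects of $\widehat\catO$ are pairs $(T,\prec)$, with $\prec$ any linear order on $|T|$. The morphisms are all morphisms of the underlying objects. The cardinality of $f$ is $|f|$, with source and target renumbered according to the given orders. Fibres and fibre maps are those of $\catO$, renumbered likewise, and each fibre carries the order induced from the domain. The trivial objects are those of $\catO$, with their unique order. Axiom (A3) holds by the choice of order on fibres. The other axioms are inherited from $\catO$, because inducing orders on subsets is transitive. The standard orders give the required functor.

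Given $f:(T,\prec)\to(R,\prec')$, order $|T|$ first by the value of $|f|$ and then by $\prec$. Let $T_f$ be $T$ with this order, and let $\pi(f)$ be given by $\id_T$. This is a pita system with invertible $\pi(f)$, so it is stable.
\end{proof}

To produce unstable systems, let $C$ be any category with a functor $|-|:C\to\Fin$. Adjoin a new terminal object $U$ of cardinality $1$, and let $\catO(C)$ be the disjoint union of the result with $\Fin$. Over objects of $C$ or of $\Fin$, define the fibre functors by applying $|-|$ and taking fibres in $\Fin$. Over $U$, use the domain functor. The axioms over $U$ are tautological, and the others are those of $\Fin$. A morphism of $C$ is a quasibijection exactly when its cardinality is bijective.

\begin{example}\label{ex:bad}
Consider the following two posets. The functor to $\Fin$ is given by listing the values of each map, and $|R|=|R'|=2$.
\[
\begin{tikzcd}[sep=large]
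T \ar[r,"{(2,3,1)}"] \ar[d,"{(1,3,2)}"'] & S \ar[d,"{(1,1,2)}"]\\
T' \ar[r,"{(1,1,2)}"'] & R
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[sep=large]
T \ar[r,"{(3,1,2)}"] & T' \ar[r,"{(2,3,1)}"] \ar[d,"{(1,1,2)}"'] & T'' \ar[d,"{(1,2,2)}"]\\
& R \ar[r,"{(2,1)}"'] & R'
\end{tikzcd}
\]

(1) For the first poset, $\catO(C)$ is strongly factorisable. Indeed, $C$ has no non-identity order-preserving quasibijections, and $T\to R$ is the only arrow with two candidate factorisations. Of these, only the one through $T'$ is fibrewise order-preserving. There is no map $T'\to S$, so the system is not stable.

(2) In the second poset, the arrows that are not order-preserving are
\[
T\to T',\quad T\to R,\quad T'\to T'',\quad T'\to R',\quad R\to R'.
\]
Each has a unique pita factorisation, with middle object $T'$, $T'$, $T''$, $T''$, $R'$ respectively. In each case this is the least order-preserving object of the slice above the given one. So $\catO(C)$ is functorially factorisable and has a unique pita system. The system is regular, since $C$ is a poset and quasibijections in $C$ are detected by cardinality. But $T\to R'$ is order-preserving, and the test square $(T\to R,\,R\to R',\,T\to R',\,\id_T)$ has no filler.
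\end{example}

\section{Toplax simplicial objects}

We write maps in $\Delta$ as lists of values. For $u:[m]\to[n]$ put
\[
\hat u=(u,n):[m+1]\to[n],\qquad u^+=(u,n+1):[m+1]\to[n+1].
\]
Both lie in $\Dt$. If $\delta$ denotes any top coface $[n]\to[n+1]$, then $u=\hat u\delta$ and $\delta u=u^+\delta$.

\begin{definition}[{\cite[\S8]{BKW1}}]
A \emph{toplax simplicial object} in a $2$-category $\mathcal K$ is a strict $\Dt$-presheaf $X$ together with $1$-cells $d_\top=d_{n+1}:X_{n+1}\to X_n$ and $2$-cells $\beta_n:d_{n+1}d_{n+1}\Rightarrow d_{n+1}d_{n+2}$, for $n\geq0$. For all $t:[m]\to[n]$ in $\Dt$ they must satisfy
\begin{enumerate}[(T1)]
\item $t^*d_\top=d_\top(t^+)^*$ and $d_{n+1}s_n=\id$;
\item $t^*\beta_n=\beta_m(t^{++})^*$;
\item $(d_{n+1}\beta_{n+1})\circ(\beta_nd_{n+2})=(\beta_nd_{n+3})\circ(\beta_nd_{n+1})$;
\item $\beta_ns_{n+1}=\id$.
\end{enumerate}
\end{definition}

In \cite{BKW1}, conditions (T1) and (T2) are stated for the generators of $\Dt$, which is equivalent. We call $X$ \emph{unital} if also
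\begin{enumerate}
\item[(T5)] $\beta_ns_n=\id$.
\end{enumerate}

A \emph{normal oplax functor} $X:\Delta\op\to\mathcal K$ has $X(\id)=\id$ and constraints $\phi_{u,v}:X(vu)\Rightarrow X(u)X(v)$. These are identities if $u$ or $v$ is an identity, and satisfy
\begin{equation}\label{eq:assoc}
(X(t)\phi_{u,v})\circ\phi_{t,vu}=(\phi_{t,u}X(v))\circ\phi_{ut,v}.
\end{equation}
We call it \emph{$\Dt$-strict} if $\phi_{u,v}$ is an identity whenever $u$ or $v$ lies in $\Dt$.

\begin{theorem}\label{thm:coh}
The formulae $d_\top=X(\delta)$ and $\beta=\phi_{\delta,\delta}$ give a bijection between $\Dt$-strict normal oplax functors $\Delta\op\to\mathcal K$ and unital toplax simplicial objects in $\mathcal K$.
\end{theorem}

\begin{proof}
Let $X$ be unital toplax, and put $X(u)=d_\top\hat u^*$. For $u:[l]\to[m]$ in $\Dt$ we have $\hat u^*=s_lu^*$, so $X(u)=u^*$. Also $X(\delta)=d_\top$. For arbitrary $[l]\xto{u}[m]\xto{v}[n]$, consider the top-preserving map
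\[
w=\hat v\,\hat u^+=(vu,\,v(m),\,n):[l+2]\to[n].
\]
By (T1), $X(u)X(v)=d_{l+1}d_{l+2}w^*$, and clearly $X(vu)=d_{l+1}d_{l+1}w^*$. Define
\begin{equation}\label{eq:phi}
\phi_{u,v}=\beta_l\,w^*.
\end{equation}
Then $\phi_{\delta,\delta}=\beta$. If $v\in\Dt$, the last two entries of $w$ agree, and $\phi_{u,v}=\id$ by (T4). If $u\in\Dt$, the entries $vu(l)$ and $v(m)$ agree, and $\phi_{u,v}=\id$ by (T5).

Given also $t:[k]\to[l]$, put $z=(vut,\,vu(l),\,v(m),\,n):[k+3]\to[n]$. Then
\begin{align*}
\phi_{t,vu}&=\beta_kd_{k+2}z^*, & X(t)\phi_{u,v}&=d_{k+1}\beta_{k+1}z^*,\\
\phi_{ut,v}&=\beta_kd_{k+1}z^*, & \phi_{t,u}X(v)&=\beta_kd_{k+3}z^*.
\end{align*}
The equations on the left hold by definition. The upper right one is (T2) for $\hat t$, and the lower right one is (T1). So \eqref{eq:assoc} is (T3) whiskered with $z^*$.

Conversely, let $X$ be a $\Dt$-strict normal oplax functor. The identities between maps in $\Delta$ give (T1) and $X(u)=d_\top\hat u^*$. Taking one of the three maps in \eqref{eq:assoc} to lie in $\Dt$, we obtain
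\begin{align*}
\phi_{ut,v}&=t^*\phi_{u,v} &&\text{if } t\in\Dt,\\
\phi_{ut,v}&=\phi_{t,vu} &&\text{if } u\in\Dt,\\
\phi_{t,vu}&=\phi_{t,u}v^* &&\text{if } v\in\Dt.
\end{align*}
Since $v\hat u=w\delta$, the last two rules give $\phi_{u,v}=\phi_{\delta,v\hat u}=\phi_{\delta,\delta}w^*$. So \eqref{eq:phi} holds, and $X$ is determined by its toplax data. Now (T4) and (T5) are \eqref{eq:phi} for $(\delta,\id)$ and $(\id,\delta)$. Condition (T2) is $t^*\phi_{\delta,\delta}=\phi_{\delta t,\delta}$, and (T3) is \eqref{eq:assoc} for three top cofaces.
\end{proof}

\begin{remark}\label{rem:unit}
In any toplax object, whisker (T3) with $s_ns_n$ and use (T1) and (T2). Three of the four cells become $\beta_ns_n$, and the fourth is $\beta_ns_{n+1}s_nd_{n+1}=\id$. So $\beta_ns_n$ is idempotent, and (T5) is automatic if $\beta$ is invertible.

Also, (T5) is forced even if one only asks, as in the informal description in \cite[\S8]{BKW1}, that $\phi$ be trivial on pairs of generators other than $(\delta,\delta)$. Write $\delta^i$ and $\sigma^i$ for cofaces and codegeneracies. Equation~\eqref{eq:assoc} for $(\delta,\sigma^n,\delta)$ gives $\phi_{\delta,\delta\sigma^n}=\id$. For $(\delta,\delta^{n+1},\sigma^n)$ it gives $\phi_{\delta\delta,\sigma^n}=\id$. For $(\delta,\delta,\sigma^n)$ it then reads $\beta_ns_n=\id$.
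\end{remark}

\begin{example}\label{ex:idem}
Let $M=\{1,e\}$, with $e^2=e$, be regarded as a category with one object. Put $X_n=\Delta([n],[1])\times M$, with the evident simplicial operators. Let $c(0,0,1)=e$, and let $c=1$ on the other monotone triples. Define the component of $\beta_n$ at $y$ to be $c(y_n,y_{n+1},y_{n+2})$. This is natural since $M$ is commutative. Conditions (T1), (T2), and (T4) are clear. Condition (T3) says
\[
c(q,r,s)\,c(p,q,s)=c(p,q,r)\,c(p,r,s).
\]
Both sides are $e$ for $0001$ and $0011$, and both are $1$ for the other three monotone quadruples. So $X$ is toplax. But $\beta_0s_0$ has component $e$ at $(0,1)$, so $X$ does not come from an oplax functor.
\end{example}

\section{The pita nerve}

Fix an operadic category $\catO$ with a pita system.

\begin{definition}
A toplax structure on the $\Dt$-presheaf $P$ is \emph{adapted} if $d_1:P_1\to P_0$ is the domain functor and
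\[
d_2(f,g)=\eta(f),\qquad \beta_0(f,g)=\pi(f)
\]
for each object $(f,g)$ of $P_2$. An oplax functor as in Theorem~\ref{thm:coh} is adapted if its toplax structure is.
\end{definition}

Nothing is prescribed in higher degrees. The pita nerve of \cite{BKW1} is adapted.

\begin{theorem}\label{thm:main}
For a regular pita system, the following are equivalent.
\begin{enumerate}
\item The system is stable.
\item $P$ extends to an adapted $\Dt$-strict normal oplax functor $\Delta\op\to\Cat$.
\item $P$ has an adapted toplax structure.
\end{enumerate}
The structures in (2) and (3) are then unique. The oplax functor, called the \emph{pita nerve}, is a pseudofunctor if and only if all $\pi(f)$ are invertible.
\end{theorem}

The implication $(2)\Rightarrow(3)$ is part of Theorem~\ref{thm:coh}. We begin with $(1)\Rightarrow(2)$.

\begin{proposition}\label{prop:reflect}
For a stable system, $P_n$ is reflective in $W_n$. The reflection $\rrr$ and its unit $\pi$ can be chosen so that $\pi_T=\id$ for $T\in P_n$, and so that $u^*\rrr=\rrr u^*$ and $u^*\pi=\pi u^*$ for $u\in\Dt$.
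\end{proposition}

\begin{proof}
For a chain $T$, write $T_{ab}:T_a\to T_b$ for its arrows and $t_a=T_{an}$. Let $(\rrr T)_a$ be the domain of $\eta(t_a)$. Let $(\rrr T)_{ab}$ be the filler of $(t_a,\id,\eta(t_b),\pi(t_b)T_{ab})$. By uniqueness of fillers this is a chain, and $(\rrr T)_{an}=\eta(t_a)$. So $\rrr T\in P_n$, and the maps $\pi(t_a)$ form a morphism $\pi_T:T\to\rrr T$ of $W_n$.

Let $h:T\to S$ be a morphism of $W_n$ with $S\in P_n$, and put $s_a=S_{an}$. If $k\pi_T=h$, then $k_n=h_n$, and $k_a$ must be the filler of $(t_a,h_n,s_a,h_a)$. Define $k_a$ in this way. It is natural in $a$, since $S_{ab}k_a$ and $k_b(\rrr T)_{ab}$ both fill $(t_a,h_n,s_b,S_{ab}h_a)$. It is a quasibijection by (R1). The maps $|h_a|$ and $|\pi(t_a)|$ restrict to order isomorphisms on the fibres over $|S_n|$, so $|k_a|$ does too. Thus $k$ is a morphism of $P_n$, and $\pi_T$ is universal.

If $T\in P_n$, then each $\pi(t_a)$ is an identity. The construction commutes with top-preserving maps on objects and on units. By universality it then does so on morphisms.
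\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
For any $u$ in $\Delta$, write $u^*$ for its action on $W$, and put
\[
P(u)=\rrr u^*,\qquad \phi_{u,v}=\rrr u^*\pi v^*:\rrr u^*v^*\Rightarrow\rrr u^*\rrr v^*,
\]
both restricted to $P$. For $u\in\Dt$ this is the given action on $P$. The two sides of \eqref{eq:assoc} are the transformations $\rrr t^*u^*v^*\Rightarrow\rrr t^*\rrr u^*\rrr v^*$ obtained by inserting the same two units in either order. They agree by the interchange law.

If $v\in\Dt$, then $v^*$ preserves $P$, so $\pi v^*=\id$. If $u\in\Dt$, then $\rrr u^*\pi=\rrr\pi u^*$, and $\rrr\pi=\id$ by universality. So the oplax functor is normal and $\Dt$-strict. Since $\rrr$ is the identity on $W_0$ and sends $f\in W_1$ to $\eta(f)$, it is adapted.
\end{proof}

For the converse, assume from now on that $P$ has an adapted toplax structure. For $X\in P_{n+1}$, write $\bar X\in W_n$ for the chain obtained by deleting the last object. We use a bar likewise on morphisms.

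\begin{lemma}\label{lem:lambda}
For $X\in P_{n+1}$, the maps $\pi(X_{an})$, $0\leq a\leq n$, form a morphism $\lambda_X:\bar X\to d_\top X$ of $W_n$, natural in $X$. For $X\in P_{n+2}$,
\begin{equation}\label{eq:lambda}
\beta_n(X)\circ\lambda_{d_{n+1}X}=\lambda_{d_{n+2}X}\circ\overline{\lambda_X}.
\end{equation}
\end{lemma}

\begin{proof}
Applying (T1) to $(a,n):[1]\to[n]$ shows that $(d_\top X)_{an}=\eta(X_{an})$. So $\pi(X_{an})$ has the right codomain.

Consider first $X=(f,g,p)\in P_3$. Then $d_3X=(f',\eta(g))$ for some $f'$. The cell $\beta_1(X)$ is a morphism $\eta(f)\to\eta(f')$ of $P_1$. Its second component is $d_0\beta_1(X)=\beta_0(d_0X)=\pi(g)$, by (T2). Let $\omega$ be its first component, so that $\eta(f')\omega=\pi(g)\eta(f)$. Condition (T3) for $n=0$ reads
\begin{equation}\label{eq:cube}
\omega\,\pi(f)=\pi(f')\,\pi(gf).
\end{equation}
Composing with $\eta(f')$ gives $\pi(g)f=f'\pi(gf)$. Thus $\lambda_X$ is a morphism of chains when $n=2$. The general case follows by restricting along the maps $(a,b,n):[2]\to[n]$.

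The remaining claims can be checked on the $a$th components, after restricting along $(a,n)$ by (T1) and (T2). Naturality of $\lambda$ then becomes naturality of $\beta_0$, and \eqref{eq:lambda} becomes \eqref{eq:cube}.
\end{proof}

\begin{lemma}\label{lem:slice}
If the system is regular, then $\pi(f)$ is an $R$-equivalence for every $f:T\to R$, and $d_3(\pi(f),\eta(f),!)=(\id,\eta(f))$.
\end{lemma}

\begin{proof}
For a morphism $h:x\to y$ of $\catO/R$, define $\rho(h):\eta(x)\to\eta(y)$ by $d_3(h,y,!)=(\rho(h),\eta(y))$. The first three faces of $d_4(h,h',y,!)$, computed by (T1), show that $\rho$ preserves composition. By Lemma~\ref{lem:lambda}, $\rho(h)\pi(x)=\pi(y)h$. In particular $\rho(h)=h$ if $x$ and $y$ are order-preserving.

Put $e=\rho(\pi(f))$, an endomorphism of $\eta(f)$. Then $e\pi(f)=\pi(f)$. Applying $\rho$ gives $ee=e$, so $e=\id$ by (R2).

Now let $h:f\to v$ with $v$ order-preserving. Then $\rho(h)\pi(f)=h$. If also $k\pi(f)=h$ in $\catO/R$, then $k=\rho(k)\rho(\pi(f))=\rho(h)$.
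\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
Call a quasibijection $\sigma:R\to R'$ \emph{good} if $\pi(f)$ is an $R'$-equivalence for every $f:T\to R$. We must show that all quasibijections are good.

If $k:x\to y$ is an $R$-equivalence, then so is $\rho(k)$. Being a map between order-preserving objects, $\rho(k)$ is then invertible. Since $\rho(k)\pi(x)=\pi(y)k$, it follows that composition with a good $\sigma$ takes $R$-equivalences to $R'$-equivalences. Hence good quasibijections compose. Now $\sigma=\eta(\sigma)\pi(\sigma)$, and $\eta(\sigma)$ is a quasibijection by (R1), as it fills $(\sigma,\id,\id,\sigma)$. So it suffices to treat two cases: $\sigma$ is order-preserving, or $\sigma=\pi(g)$ for some $g$.

Fix $f:T\to R$ and put $C=(\pi(f),\eta(f),!)\in P_3$. By Lemma~\ref{lem:slice}, $\lambda_C=(\pi(f),\id,\id)$, with codomain $(\id,\eta(f))$. In each case we find a morphism
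\[
\nu:(\id,\eta(f))\longrightarrow(A\xto{a}B\to R')
\]
with $\nu_2=\sigma$, such that the first two components of $\nu\lambda_C$ are $R'$-equivalences. These components are $\nu_0\pi(f)$ and $\nu_1=a\nu_0$. Two-out-of-six, applied to $\pi(f)$, $\nu_0$, $a$, then shows that $\pi(f)$ is an $R'$-equivalence.

Suppose $\sigma$ is order-preserving. Then $\xi=(\id,\id,\sigma,\id)$ is a morphism of $P_3$ from $C$ to $C'=(\pi(f),\sigma\eta(f),!)$. Take $\nu=d_3\xi$. By naturality, $\nu\lambda_C=\lambda_{C'}\bar\xi$. The components of this morphism are $\pi(\sigma f)$, $\pi(\sigma\eta(f))$, and $\sigma$, and Lemma~\ref{lem:slice} applies to the first two.

Suppose $\sigma=\pi(g)$ with $g:R\to Q$. Put $X=(\pi(f),\eta(f),g,!)\in P_4$, so that $d_3X=C$, and take $\nu=\beta_2(X)$. By \eqref{eq:lambda}, $\nu\lambda_C=\lambda_{d_4X}\overline{\lambda_X}$, whose last component is $\sigma$. By Lemma~\ref{lem:slice}, the components of $\lambda_{d_4X}$ are $R'$-equivalences, and those of $\lambda_X$ are $Q$-equivalences.

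It remains to see that a morphism $k:x\to y$ over $R'$ which is a $Q$-equivalence is an $R'$-equivalence. Write $q=\eta(g):R'\to Q$. For order-preserving $v:V\to R'$, the set $\catO/R'(x,v)$ is the fibre over $x$ of the map
\[
\catO/Q\,(qx,qv)\longrightarrow\catO/Q\,(qx,q),
\]
and similarly for $y$. Both $qv$ and $q$ are order-preserving, so $k^*$ is a bijection on source and on target. It sends $y$ to $x$, and hence is a bijection on these fibres.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
In any adapted toplax structure, Lemma~\ref{lem:lambda} and uniqueness of fillers give $d_\top X=\rrr\bar X$ and $\lambda_X=\pi_{\bar X}$. By Proposition~\ref{prop:reflect}, naturality of $\lambda$ then determines $d_\top$ on morphisms, and \eqref{eq:lambda} determines $\beta$. The oplax functor is unique by Theorem~\ref{thm:coh}. If all $\pi(f)$ are invertible, then so are the units $\pi_T$, and hence the constraints. Conversely, $\pi(f)=\beta_0(f,!)$ is a component of a constraint.
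\end{proof}

\begin{corollary}\label{cor:sharp}
For a strongly factorisable operadic category, $P$ has an adapted toplax structure if and only if the category is strictly factorisable, and this structure then comes from a normal oplax functor. There are strongly factorisable operadic categories, and also functorially factorisable ones, for which no adapted toplax structure exists.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:stable} and Example~\ref{ex:bad}.
\end{proof}

\section{Decomposition spaces}

A simplicial space is a \emph{decomposition space}~\cite{GKT} if it takes active--inert pushouts in $\Delta$ to homotopy pullbacks. This is equivalent to the $2$-Segal condition~\cite{FGKPW}, and it holds for every Segal space~\cite{GKT}. We need only the pushouts that collapse an interval. For these the condition says that if $[p]\to[q]$ is the surjection collapsing an interval with $l+1$ elements, then
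\begin{equation}\label{eq:collapse}
Y_q\longrightarrow Y_p\times^h_{Y_l}Y_0\quad\text{is an equivalence.}
\end{equation}

We regard simplicial categories as simplicial spaces by taking nerves levelwise. In this section $\catO$ is an arbitrary operadic category, and we work with $W$. If $\catO$ has a pita system and invertible quasibijections, then the system is stable and the units $\pi_T$ are invertible. In that case $\rrr$, with the cells $\rrr u^*\pi$, is a pseudonatural equivalence from $W$ to the pita nerve.

\begin{theorem}\label{thm:obstruction}
If $W$ is a decomposition space, then every quasibijection of $\catO$ is order-preserving.
\end{theorem}

\begin{proof}
Let $\sigma:T\to S$ be a quasibijection. The top face of $(\sigma,!)\in W_2$ is $\sigma$, and $(\sigma,\id):\sigma\to\id_S$ is a morphism of $W_1$. Apply \eqref{eq:collapse} to the interval $\{0,1\}\subset[2]$. It follows that $(\sigma,!)$ is connected by a zigzag in $W_2$ to a chain $(\id,g)$. All chains in this zigzag end in an object of cardinality $1$. So all components of its morphisms are order-preserving quasibijections, and their cardinalities are identities. Hence $|\sigma|=\id$.
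\end{proof}

\begin{remark}
The failure can be seen directly for finite sets and surjections, in the square considered in \cite[\S10]{BKW1}. The fibre of $d_1:P_3\to P_2$ over $2\xto{\id}2\to1$ has two objects, from the two factorisations of $\id_2$. They are not isomorphic, as morphisms of $P_3$ must be fibrewise order-preserving over the \emph{last} object of the chain. (The proof in \cite{BKW1} imposes this condition over the preceding object instead.) The fibre of $d_1:P_2\to P_1$ over $\id_2$ has just one object.

Accordingly, the multiplicative comultiplication obtained there, with
\[
\Delta(A_1)=A_1\otimes A_1,\qquad \Delta(A_2)=2A_1^2\otimes A_2+A_2\otimes A_1,
\]
is not coassociative. The coefficient of $A_1^2\otimes A_1^2\otimes A_2$ is $2$ in $(\Delta\otimes\id)\Delta(A_2)$ and $4$ in $(\id\otimes\Delta)\Delta(A_2)$.
\end{remark}

We now determine what happens when the decomposition-space condition is imposed. Call a map $A\to B$ of simplicial spaces a \emph{decomposition equivalence} if $\Map(B,Y)\to\Map(A,Y)$ is an equivalence of derived mapping spaces for every decomposition space $Y$. These maps include the levelwise equivalences, are closed under homotopy colimits, and satisfy two-out-of-three and two-out-of-six.

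A \emph{relative category} $K$ is a category with a wide subcategory of marked arrows. Following Barwick and Kan~\cite{BK}, let $K^{n,k}$ be the poset $[n]\times[k]$ with the arrows $(i,j)\to(i,j')$ marked. The \emph{Rezk nerve}~\cite{Rezk} $\FF K$ is the bisimplicial set whose $(n,k)$-simplices are the functors $K^{n,k}\to K$ preserving marked arrows. We view it as a simplicial space in the index $n$. Let $\GG K\subset\FF K$ consist of the functors that either factor through $[n]$, or take all arrows to marked ones.

We mark the quasibijections in $\catO$. Then $\FF\catO$ is obtained from $W$ by dropping the fibrewise order condition on morphisms. When quasibijections are invertible we call it the \emph{fat nerve}.

\begin{theorem}\label{thm:envelope}
For every operadic category $\catO$, the inclusion $W\to\FF\catO$ is a decomposition equivalence.
\end{theorem}

We first treat a universal case. Below, $\Delta^n$ is a levelwise discrete simplicial space.

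\begin{lemma}\label{lem:grid}
The projection $\FF K^{n,k}\to\Delta^n$ is a levelwise equivalence, and the inclusion $\GG K^{n,k}\to\FF K^{n,k}$ is a decomposition equivalence.
\end{lemma}

\begin{proof}
The fibre of the projection over an $m$-simplex is the nerve of the poset of monotone maps $[m]\to[k]$, which has a greatest element. This gives the first claim. It remains to show that $\GG K^{n,k}\to\Delta^n$ is a decomposition equivalence.

Let $S$ range over the poset of non-empty totally ordered subsets of $[n]\times[k]$, each with the induced marking. Write $\pr S\subset[n]$ for its projection, and $S_i$ for its part over $i\in\pr S$. Consider the square
\[
\begin{tikzcd}
\hocolim_S\GG S \ar[r] \ar[d] & \GG K^{n,k} \ar[d]\\
\hocolim_S\Delta^{\pr S} \ar[r] & \Delta^n .
\end{tikzcd}
\]
Both diagrams consist of subobjects of the respective targets. So a horizontal map is a levelwise equivalence provided that, for each bisimplex of its target, the poset of those $S$ whose subobject contains it is contractible.

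A bisimplex of $\GG K^{n,k}$ has totally ordered image, and it lies in $\GG S$ exactly when $S$ contains this image. So for the top map the poset has a least element.

For the bottom map, the poset consists of those $S$ with $\pr S\supseteq J$, for a given non-empty $J\subseteq[n]$. Intersecting with $J\times[k]$ deforms it onto the subposet where $\pr S=J$. Now go through $j\in J$ in decreasing order, replacing $S_j$ first by $S_j\cup\{(j,k)\}$ and then by $\{(j,k)\}$. Each step is a monotone map comparable with the previous one, and the last is constant. So this poset is contractible too.

Finally, $\GG S$ is the pushout of $\Delta^S\leftarrow\coprod_i\Delta^{S_i}\to\coprod_i\FF S_i$, where the left-hand map is injective. Each $\FF S_i$ is levelwise contractible, as $S_i\cong K^{0,l}$ for some $l$. Hence, for a decomposition space $Y$,
\[
\Map(\GG S,Y)\simeq Y_S\times^h_{\prod_iY_{S_i}}\prod_iY_0 .
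\]
The $S_i$ are disjoint intervals of $S$. Collapsing them one at a time and using \eqref{eq:collapse}, we see that the map from $Y_{\pr S}$ to this space is an equivalence. So the left vertical map in the square is a decomposition equivalence, and therefore so is the right one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
Write $\GG=\GG\catO$ and $\FF=\FF\catO$. Call a bisimplicial set $Z$ with $\GG\subseteq Z\subseteq\FF$ \emph{closed} if, for each $x\in Z_{n,k}$, the induced map $\FF K^{n,k}\to\FF$ lands in $Z$. Clearly $\FF$ is closed. So is $\GG$, since each of its two defining conditions is preserved by precomposition.

A bisimplex $x$ lies in $W$ exactly when each bijection $|x(i,j)|\to|x(i,j')|$ is order-preserving on the fibres of the map to the corner $|x(n,k)|$. Precomposing $x$ can only make these fibres smaller. The condition holds on $\GG$, where either the bijections are identities or the fibres are singletons. So $W$ is closed.

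It now suffices to prove that $\GG\to Z$ is a decomposition equivalence for every closed $Z$. Form the homotopy colimits
\[
A_Z=\hocolim_{x\in Z_{n,k}}\GG K^{n,k},\qquad
B_Z=\hocolim_{x\in Z_{n,k}}\FF K^{n,k}
\]
over the category of bisimplices of $Z$. The functors $x$ induce a commutative square
\[
\begin{tikzcd}
A_Z \ar[r] \ar[d] & \GG \ar[d]\\
B_Z \ar[r] & Z,
\end{tikzcd}
\]
whose bottom map exists because $Z$ is closed. The left map is a decomposition equivalence by Lemma~\ref{lem:grid}. By the same lemma, the canonical map from the $(n,k)$-representable to $\FF K^{n,k}$ is a levelwise equivalence, since both project by levelwise equivalences to $\Delta^n$. Every bisimplicial set is the homotopy colimit of its bisimplices, so $B_Z\to Z$ is a levelwise equivalence.

Thus $A_Z\to\GG\to Z$ is a decomposition equivalence for every closed $Z$, including $Z=\GG$. In the sequence
\[
A_\GG\longrightarrow A_Z\longrightarrow\GG\longrightarrow Z
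\]
both composites of two consecutive maps are therefore decomposition equivalences. By two-out-of-six, so is $\GG\to Z$.
\end{proof}

\begin{corollary}\label{cor:decomp}
Let $\catO$ have a pita system and invertible quasibijections.
\begin{enumerate}
\item The fat nerve $\FF\catO$ is a Segal space. Every map from the pita nerve to a decomposition space factors through it, uniquely up to a contractible space of choices.
\item The pita nerve is a decomposition space if and only if every morphism of $\catO$ is order-preserving.
\end{enumerate}
\end{corollary}

\begin{proof}
The groupoid $(\FF\catO)_n$ is the strict iterated pullback of copies of $(\FF\catO)_1$ over $(\FF\catO)_0$. The source and target functors are isofibrations, so this is a homotopy pullback, and $\FF\catO$ is Segal. The rest of (1) is Theorem~\ref{thm:envelope}, since the pita nerve is equivalent to $W$.

If $W$ is a decomposition space, then each $\pi(f)$ is order-preserving by Theorem~\ref{thm:obstruction}, and hence so is each $f$. Conversely, if all morphisms are order-preserving, then $W=\FF\catO$.
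\end{proof}

\begin{example}
For finite sets and surjections, the quasibijections are the bijections, and $\FF\catO$ is the usual fat nerve. Its incidence bialgebra is the classical Fa\`a di Bruno bialgebra, as recalled in \cite[\S10]{BKW1}. This is therefore the bialgebra of the universal decomposition space under the pita nerve of surjections.
\end{example}

\end{document}
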